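\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{hyperref}
\setlist[enumerate,1]{label={\textup{(\roman*)}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Lr}{\mathcal L^r}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\KK}{\mathbb K}
\newcommand{\N}{\mathbb N}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\RR}{\mathcal R}
\newcommand{\U}{\mathcal U}
\newcommand{\Sch}{\mathcal S}
\newcommand{\la}{\underline{\alpha}}

\begin{document}

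\title[Regular operators and the approximation property]{Failure of the approximation property for lattices of regular operators on rearrangement-invariant spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Banach lattice of regular operators on $\ell^2$ fails the approximation property. This is the order-theoretic counterpart of Szankowski's theorem on the space of all bounded operators. The conclusion extends to the regular operators on every infinite-dimensional rearrangement-invariant Banach function space whose Boyd indices are neither both $0$ nor both $1$, and to the Schur algebra of matrices with bounded absolute row and column sums. We also determine all $p,q\in[1,\infty]$ for which the regular operators from $L^p$ to $L^q$, or from $\ell^p$ to $\ell^q$, have the approximation property. In each negative case even the compact approximation property fails. All these results come from one explicit pair of $\sigma$-algebras on the Cantor set.

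\medskip
\noindent Keywords: approximation property, Banach lattice, regular operator, rearrangement-invariant space, Schur algebra.

\medskip
\noindent MSC 2020: 46B28, 46B42, 47B65, 46E30.
\end{abstract}

\maketitle

\section{Introduction}

A Banach space has the \emph{approximation property} (briefly, AP) if its identity can be approximated by finite-rank operators uniformly on compact sets. Grothendieck \cite{Gro} asked whether every Banach space has this property, and in 1973 Enflo \cite{Enf} showed that the answer is negative. Three years later, Szankowski \cite{Sz76} constructed a Banach lattice without the AP. These spaces were designed for the purpose, and it has proved much harder to find the same behaviour in spaces that analysts already use. The first such result was Szankowski's theorem of 1981 that the space $\mathcal L(\ell^2)$ of bounded operators fails the AP \cite{Sz81}. Further spaces of operators and of polynomials were treated by reduction to it, see e.g.~\cite{DM}. Very recently, failure of the AP was established for $H^\infty$ by Liu and Shen \cite{LS} and for the reduced $C^*$-algebra of $\mathrm{SL}_3(\mathbb Z)$ by de Laat \cite{dL}. Huang and Xu \cite{HX} showed that the Schatten class $S_p$ has the uniform approximation property only for $p=2$.

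In the theory of Banach lattices, the place of the bounded operators is taken by the \emph{regular operators}, that is, the operators dominated by a positive one. For the usual function spaces $E$ and $F$ they form a Banach lattice $\Lr(E,F)$; we refer to \cite{MN} for the general theory. The basic example $\Lr(\ell^2)$ consists of the matrices $(a_{ij})$ for which $(|a_{ij}|)$ is bounded on $\ell^2$. The problem solved in \cite{Sz81} therefore has a lattice counterpart: \emph{does $\Lr(\ell^2)$ have the approximation property?} We have no printed source for this question. As far as we know it has remained unanswered, and no classical Banach lattice has been shown to fail the AP. The usual reduction to \cite{Sz81} is impossible here, because $\mathcal L(\ell^2)$ is not isomorphic to a complemented subspace of any Banach lattice \cite{GL}.

In this paper we answer the question in the negative. For Lebesgue spaces we obtain a complete classification. The \emph{compact approximation property} (CAP) is the weaker property in which compact operators replace those of finite rank.

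\begin{theorem}\label{ThmLebesgue}
Let $p,q\in[1,\infty]$.
\begin{enumerate}
\item The lattice $\Lr(L^p[0,1],L^q[0,1])$ fails the AP if and only if $p,q\in(1,\infty)$.
\item The lattice $\Lr(\ell^p,\ell^q)$ fails the AP if and only if $1<p\le q<\infty$.
\end{enumerate}
Whenever one of these lattices fails the AP, it also fails the CAP.
\end{theorem}

For operators acting on a single space, the natural setting is that of rearrangement-invariant (briefly, r.i.) Banach function spaces. Our only hypothesis concerns the lower Boyd index $\la_X\in[0,1]$, and it is imposed symmetrically on the space $X$ and on its associate space $X'$.

\begin{theorem}\label{ThmRI}
Let $X$ be an infinite-dimensional r.i.~Banach function space over a resonant measure space. If $\la_X<1$ and $\la_{X'}<1$, then $\Lr(X)$ fails the CAP.
\end{theorem}

The hypothesis excludes only the spaces whose two Boyd indices are both $1$ or both $0$. It is thus much weaker than the customary requirement that both indices lie in $(0,1)$. The theorem covers the Lorentz spaces $L^{p,q}$ with $p\in(1,\infty)$ and $q\in[1,\infty]$, all reflexive Orlicz spaces, and even the spaces $L^1\cap L^\infty$ and $L^1+L^\infty$ over $\mathbb R$. Neither of the two inequalities can be omitted, see Example~\ref{ExEndpoints}.

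Along the way we meet an example which is particularly easy to describe: the matrices satisfying the conditions of the Schur test,
\begin{equation}\label{EqSchur}
\sup_i\sum_j|a_{ij}|<\infty\qquad\text{and}\qquad\sup_j\sum_i|a_{ij}|<\infty,
\end{equation}
form a Banach lattice without the CAP (Theorem~\ref{ThmSchur}). Either condition alone defines a space with the AP.

Our main tool is a pair of $\sigma$-algebras on the Cantor set, which play the roles of the rows and the columns of a matrix. The cylinders of a given length can be grouped into clusters that are highly concentrated in the rows, or in the columns, and that lose this concentration when a single bit is flipped. The general scheme belongs to earlier authors. Comparing traces along a sequence of finite-dimensional subspaces is Enflo's method \cite{Enf}. Its implementation in a lattice, by means of partitions and signs, is due to Szankowski \cite{Sz76}, see also \cite[Section~1.g]{LT}. Letting a coordinate label a structure on an earlier one, alternately for rows and for columns, is an idea from \cite{Sz81}. From \cite{HX} we take the idea of disclosing such a label in many small steps, in order to reach all exponents. What is new is a construction that needs nothing but two conditional expectations, so that it can be carried out with positive operators, and its realisation in the lattices above.

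Section~\ref{SecPrelim} collects the background and a lemma on dilations. In Section~\ref{SecPair} we construct the two $\sigma$-algebras and derive from them a criterion for the failure of the CAP. We apply it to r.i.~spaces in Section~\ref{SecRI}, which contains the proof of Theorem~\ref{ThmRI}. Section~\ref{SecLebesgue} deals with the Schur algebra and with Theorem~\ref{ThmLebesgue}, and ends with a discussion of the hypotheses.

\section{Preliminaries}\label{SecPrelim}

The scalars may be real or complex. We write $\chi_E$ for the characteristic function of a set $E$ and $p'$ for the exponent conjugate to $p$. The symbol $\lesssim$ stands for an inequality up to a constant that depends only on the spaces under consideration. We fix a free ultrafilter $\U$ on $\N$.

\subsection{Approximation properties}

A Banach space $Y$ has the AP if for every compact set $\mathcal K\subseteq Y$ and every $\varepsilon>0$ there is a finite-rank operator $T$ on $Y$ with $\|y-Ty\|\le\varepsilon$ for all $y\in\mathcal K$. If $T$ is only required to be compact, we obtain the CAP. Both properties pass to complemented subspaces.

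The space $Y$ has the \emph{uniform approximation property} (UAP) if every finite-dimensional subspace is fixed pointwise by a finite-rank operator whose norm is bounded by a constant and whose rank is bounded in terms of the dimension of the subspace. This implies the AP. The following facts are needed only for the positive parts of Theorem~\ref{ThmLebesgue}; see \cite{PR} and \cite[Section~9]{Hei}.

\begin{theorem}\label{ThmUAP}
Let $G$ be a $C(K)$-space or an $L^t$-space, $t\in[1,\infty)$. Then $G$ has the UAP, and so do the Bochner spaces $L^s(G)$, $s\in[1,\infty)$, over arbitrary measures. The dual of a space with the UAP has the UAP.
\end{theorem}

\subsection{Regular operators}

Let $E,F$ be Banach lattices, with $F$ Dedekind complete. An operator $T\colon E\to F$ is \emph{regular} if some positive operator $P$ \emph{dominates} it, in the sense that $|Tx|\le P|x|$ for all $x\in E$. With the norm
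\[
\|T\|_r=\inf\{\|P\|;\ P\text{ dominates }T\},
\]
the regular operators form the Banach lattice $\Lr(E,F)$, and we put $\Lr(E)=\Lr(E,E)$. For finite $p$, the lattice $\Lr(\ell^p,\ell^q)$ consists of matrices, and $\|(a_{ij})\|_r$ is the operator norm of $(|a_{ij}|)$.

\subsection{Rearrangement-invariant spaces and dilations}

We use the terminology of \cite{BS}; in particular, Banach function spaces have the Fatou property. A $\sigma$-finite measure space $(\RR,\mu)$ is \emph{resonant} if it is non-atomic, or completely atomic with atoms of equal measure. In the latter case we assume that there are infinitely many atoms, each of measure $1$. We need two classical facts, see \cite[Chapter~1, Theorem~2.7; Chapter~2, Proposition~4.2; Chapter~3, Theorem~2.2]{BS}.

\begin{theorem}\label{ThmClassical}
Let $X$ be an r.i.~Banach function space over $(\RR,\mu)$.
\begin{enumerate}
\item The associate space $X'$ is an r.i.~Banach function space, and $X''=X$ isometrically.
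\item A linear operator on $L^1+L^\infty$ that has norm at most $c$ on both $L^1$ and $L^\infty$ has norm at most $c$ on $X$.
\end{enumerate}
\end{theorem}

For a finite sequence $a=(a_k)$ of non-negative numbers and for $t>0$, put
\[
\|a\|_{X,t}=\Bigl\|\sum_ka_k\chi_{E_k}\Bigr\|_X,
\]
where the $E_k$ are disjoint sets of measure $t$, provided that such sets exist. This quantity is non-decreasing in $t$ and invariant under permutations of $a$. There is a non-negative sequence $a'$ of the same length such that
\begin{equation}\label{EqNorming}
\|a'\|_{X',t}\le1\qquad\text{and}\qquad\|a\|_{X,t}\le2t\sum_ka_ka_k'.
\end{equation}
Indeed, by Theorem~\ref{ThmClassical} it suffices to take an almost norming non-negative function in the unit ball of $X'$ and to average it over the sets $E_k$.

\begin{definition}
For $d\in\{2,4,8,\dots\}$, let $\kappa_X(d)$ be the infimum of $\|a\|_{X,dt}/\|a\|_{X,t}$ over all $a\ne0$ and all $t\in2^{\mathbb Z}$ for which both norms are defined. The \emph{lower Boyd index} of $X$ is
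\[
\la_X=\sup_d\frac{\log\kappa_X(d)}{\log d}.
\]
\end{definition}

By the Fatou property, $1/\kappa_X(d)$ is the norm of the dilation operator that shrinks supports by the factor $d$. Hence this is the usual index, denoted by $1/q_X$ in \cite[Section~2.b]{LT}, and the upper Boyd index of $X$ equals $1-\la_{X'}$. For instance, $\la_{L^p}=\la_{\ell^p}=1/p$.

The next lemma places almost extremal sequences for finitely many dilations on a common grid. A \emph{power of two} in it is one of the numbers $1,2,4,\dots$

\begin{lemma}\label{LemGrid}
Put $\alpha=\max\{\la_X,\la_{X'}\}$. Let $K\ge2$ be a power of two and let $\eta\in(0,1)$. Then there are $M\in\N$ and a finite $\tau>0$ in the range of $\mu$ such that $MK\tau\le\eta\mu(\RR)$ and the following holds. For $Z\in\{X,X'\}$ and all powers of two $r,d$ with $rd\le K$, some non-zero $a\in[0,\infty)^M$ satisfies
\[
\|a\|_{Z,dr\tau}\le2d^\alpha\|a\|_{Z,r\tau}.
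\]
\end{lemma}

\begin{proof}
The case $d=1$ is trivial. Fix $Z$ and $d\in[2,K]$, and take $l\in\N$ with $d^l\ge K/\eta$. For every $n$ there are $a\neq0$ and $t\in2^{\mathbb Z}$ with $\|a\|_{Z,d^nt}\le2d^{n\alpha}\|a\|_{Z,t}$. All the ratios $\|a\|_{Z,d^{i+1}t}/\|a\|_{Z,d^it}$, $0\le i<n$, are at least $1$. If $n$ is large, one of them with $l\le i<n-l$ is therefore at most
\[
(2d^{n\alpha})^{1/(n-2l)}\le2d^\alpha.
\]
Put $t'=d^it$ for this $i$, and let $L$ be the length of $a$. Then $Lt'\le\eta\mu(\RR)/K$, and in the atomic case $t'\ge K$.

We do this for each of the finitely many pairs $(Z,d)$. Let $\tau=1$ in the atomic case, and otherwise let $\tau$ be the least of the numbers $t'/K$. Let $M$ be the largest of the integers $Lt'/\tau$. Then $MK\tau\le\eta\mu(\RR)$. Given $Z$, $d$ and $r$, we obtain the required sequence by repeating each term of the corresponding $a$ exactly $t'/(r\tau)$ times and appending zeros.
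\end{proof}

\section{A pair of \texorpdfstring{$\sigma$}{sigma}-algebras on the Cantor set}\label{SecPair}

Let $B=\{0,1\}^{\N}\times\{0,1\}^{\N}$ carry the uniform product measure $\PP$, with expectation $\E$. A point of $B$ is a pair $(\omega^0,\omega^1)$ of sequences of bits. We denote by $\F$ the space of functions on $B$ that depend on finitely many bits. Throughout this section, $i\in\{0,1\}$.

\subsection{The construction and its elementary properties}

Put $m_n=2^{n^2}$ for $n\ge5$. For $n\ge7$, put $k_n=2^{(n-1)(n-7)}$ and let $\KK_n$ be the field with $2^{k_n}$ elements. These numbers are chosen so that
\[
m_n^2=2k_{n+2}m_{n+2}\qquad(n\ge5).
\]
Cut each sequence $\omega^i$ into consecutive \emph{blocks}, numbered $n=5,6,\dots$, where block $n$ has $m_n^2$ bits. We read this block in two ways.
\begin{itemize}
\item Through fixed bijections, its first half encodes a vector $x_n^i\in\KK_{n+2}^{m_{n+2}}$, and its second half encodes a vector $y_n^i\in\KK_{n+2}^{m_{n+2}}$.
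\item If $n\ge7$, its bits, in a fixed order, are the entries of an $m_n\times m_n$ matrix $H_n^i$. We regard the entries $0$ and $1$ as elements of $\KK_n$.
\end{itemize}

\begin{definition}
For $n\ge5$, put
\begin{equation}\label{EqZ}
z_n^i=y_n^{1-i}-H_{n+2}^i\,x_n^{1-i}.
\end{equation}
We denote by $\A_i$ the $\sigma$-algebra generated by $\omega^i$ and all the $z_n^i$, and by $\E_i$ the conditional expectation with respect to $\A_i$.
\end{definition}

We also need finite versions of these objects. For $N\ge7$, let $B_N$ be the finite set of all values of the blocks $n\le N$ of the two sequences. Subsets of $B_N$ and functions on $B_N$ are regarded as subsets of $B$ and functions on $B$. Let $\A_i^N\subseteq\A_i$ be generated by the blocks $n\le N$ of $\omega^i$ and by the $z_n^i$ with $n\le N-2$, and let $\E_i^N$ be the corresponding conditional expectation. The atoms of $\A_0^N$ and of $\A_1^N$ are subsets of $B_N$, which we call \emph{rows} and \emph{columns}, respectively. The row and the column containing $b\in B_N$ are denoted by $R(b)$ and $C(b)$.

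\begin{definition}
A non-empty set $E\subseteq B$ with $\chi_E\in\F$ is \emph{homogeneous} if there are numbers $\rho_i(E)$ and sets $E^{(i)}\in\A_i$ such that
\[
\E_i\chi_E=\rho_i(E)\chi_{E^{(i)}}\qquad(i=0,1),
\]
and if $\PP(E)$, $\rho_0(E)$ and $\rho_1(E)$ belong to $2^{\mathbb Z}$.
\end{definition}

For such a set we have $E\subseteq E^{(i)}$ and
\begin{equation}\label{EqSupport}
\PP(E^{(i)})=\PP(E)/\rho_i(E).
\end{equation}

A \emph{cylinder of type $(j_0,j_1)$} is a set obtained by prescribing the first $j_0$ bits of $\omega^0$ and the first $j_1$ bits of $\omega^1$. Let $e(j)$ be the number of positions, among the first $j$, that lie in the first half of their block. Clearly $j/2\le e(j)\le j$.

\begin{lemma}\label{LemElementary}
The following statements hold.
\begin{enumerate}
\item All rows and all columns of $B_N$ have the same number of points, and $R(b)\cap C(b)=\{b\}$ for every $b\in B_N$.
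\item If $f\in\F$, then $\E_if=\E_i^Nf$ for all sufficiently large $N$.
\item A cylinder $Q$ of type $(j_0,j_1)$ is homogeneous, with
\begin{equation}\label{EqCylinder}
\rho_i(Q)=2^{-e(j_{1-i})}\qquad\text{and}\qquad\PP(Q)/\rho_i(Q)\le2^{-j_i}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
For fixed $\omega^i$, the pair $(x_n^{1-i},z_n^i)$ is a bijective function of block $n$ of $\omega^{1-i}$. Hence $\omega^i$, the vectors $z_n^i$ and the vectors $x_n^{1-i}$ are independent and uniformly distributed, and together they determine the point of $B$. Thus $\E_i$ is the average over the vectors $x_n^{1-i}$, with $y_n^{1-i}$ computed from \eqref{EqZ}.

If $f$ depends only on the blocks $n\le N-2$, this description shows that $\E_if$ is $\A_i^N$-measurable, which gives (ii). An atom of $\A_i^N$ is parametrised by the $x_n^{1-i}$ with $n\le N-2$ and by the blocks $N-1$ and $N$ of $\omega^{1-i}$. Moreover, a row determines the blocks $n\le N$ of $\omega^0$, and a column determines those of $\omega^1$. This gives (i).

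The cylinder $Q$ prescribes $e(j_{1-i})$ of the bits over which $\E_i$ averages. If it prescribes a bit of some $y_n^{1-i}$, then it prescribes all of $x_n^{1-i}$. Once the former $e(j_{1-i})$ bits have their prescribed values, membership in $Q$ therefore depends only on $\omega^i$ and the $z_n^i$. So $\E_i\chi_Q$ takes only the values $0$ and $2^{-e(j_{1-i})}$. Since $\PP(Q)=2^{-j_0-j_1}$, we obtain (iii).
\end{proof}

\subsection{Clusters of cylinders}

We now prescribe the bits one at a time, in an order that keeps $\rho_0$ and $\rho_1$ in balance. Fix parameters $s_0,s_1\in[1,\infty)$. Starting from $(j_0,j_1)=(0,0)$, at each step we increase $j_0$ by one if $e(j_0)/s_1\le e(j_1)/s_0$, and otherwise we increase $j_1$ by one. Let $\D_\nu$ be the partition of $B$ into the cylinders of the type reached after $\nu$ steps. By induction, $|e(j_0)/s_1-e(j_1)/s_0|\le1$ at every step. Consequently,
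\begin{equation}\label{EqBalance}
\tfrac12\le\frac{\rho_0(Q)^{1/s_0}}{\rho_1(Q)^{1/s_1}}\le2\qquad(Q\in\D_\nu),
\end{equation}
and there is $c>0$ such that $j_0,j_1\ge c\nu$ for all large $\nu$. In particular, \eqref{EqCylinder} yields
\begin{equation}\label{EqSmall}
\max_{Q\in\D_\nu}\PP(Q)/\rho_i(Q)\to0\qquad\text{as }\nu\to\infty.
\end{equation}

If $S$ is a union of members of $\D_\nu$, we denote by $\widetilde S$ its image under the flip of the bit prescribed at step $\nu$. Thus $Q\cup\widetilde Q\in\D_{\nu-1}$ for $Q\in\D_\nu$. The following proposition is the purpose of the construction.

\begin{proposition}\label{PropClusters}
There are $\nu_0\in\N$ and numbers $g_\nu\ge2$, $\nu>\nu_0$, such that $\sum_\nu g_\nu^{-\theta}<\infty$ for every $\theta>0$ and the following holds. For every $\nu>\nu_0$ there are an index $i\in\{0,1\}$ and a partition $\mathcal C_\nu$ of $B$ into unions of members of $\D_\nu$ such that, for $S\in\mathcal C_\nu$ and $Q\in\D_\nu$, the sets $S$ and $\widetilde S$ are homogeneous and
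\begin{equation}\label{EqGain}
\rho_i(S)=g_\nu\rho_i(Q),\qquad\rho_i(\widetilde S)=\rho_i(Q),\qquad\rho_{1-i}(S)=\rho_{1-i}(\widetilde S)=\rho_{1-i}(Q).
\end{equation}
\end{proposition}

\begin{proof}
Suppose that the bit prescribed at step $\nu$ lies in block $n$ of $\omega^i$. Then $n\to\infty$ as $\nu\to\infty$, and for large $\nu$ we have $j_{1-i}\ge c\nu\ge cm_{n-1}^2$. The blocks up to $n-2$ contain at most $2m_{n-2}^2=o(m_{n-1}^2)$ bits. Hence there is $\nu_0$ such that, for $\nu>\nu_0$, we have $n\ge7$ and the members of $\D_\nu$ prescribe the whole block $n-2$ of $\omega^{1-i}$. Put $g_\nu=|\KK_n|=2^{k_n}$. Each $n$ occurs for at most $2m_n^2$ values of $\nu$, so
\[
\sum_{\nu>\nu_0}g_\nu^{-\theta}\le\sum_{n\ge7}2^{2n^2+1}\,2^{-\theta k_n}<\infty.
\]

Fix $\nu>\nu_0$, and let the new bit be the entry $(u,v)$ of the matrix $H=H_n^i$. For a cylinder in $\D_\nu$, let $h\in\{0,1\}$ be the value it prescribes for this entry, and let $(x,y)$ be the value it prescribes for $(x_{n-2}^{1-i},y_{n-2}^{1-i})$. Call two cylinders equivalent if they agree outside block $n-2$ of $\omega^{1-i}$ and have the same values of
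\begin{equation}\label{EqClass}
x_w\quad(w\ne v)\qquad\text{and}\qquad y_u-hx_v.
\end{equation}
Here the subscripts denote coordinates of vectors. Let $\mathcal C_\nu$ consist of the unions of the equivalence classes. Each class has $g_\nu^{m_n}$ members, so $\PP(S)=\PP(\widetilde S)\in2^{\mathbb Z}$.

By Lemma~\ref{LemElementary}, the conditional probability of a cylinder $Q\in\D_\nu$ is either $0$ or a number independent of $Q$. We therefore only have to count the cylinders in $S$, or in $\widetilde S$, whose conditional probability at a given point is positive.

The cylinders in $S$ differ in a block of $\omega^{1-i}$, which is $\A_{1-i}$-measurable. Given $\A_{1-i}$, at most one of them has positive probability, and the same is true for $\widetilde S$. This proves the last part of \eqref{EqGain}.

Now condition on $\A_i$, which fixes $H$ and $z=z_{n-2}^i$. A cylinder in $S$ has positive conditional probability exactly when $y=z+Hx$ and certain further conditions hold. These further conditions do not involve $(x,y)$, so they are the same for all cylinders in $S$, and they include $H_{uv}=h$. The same applies to $\widetilde S$, with the same pairs $(x,y)$ and with $H_{uv}=1-h$. Among the pairs $(x,y)$ with the given values \eqref{EqClass}, those satisfying $y=z+Hx$ correspond bijectively to the solutions $x_v\in\KK_n$ of an equation
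\[
(H_{uv}-h)\,x_v=\gamma,
\]
where $\gamma$ does not depend on $x_v$. If $H_{uv}=h$, there are $0$ or $g_\nu$ solutions. If $H_{uv}=1-h$, there is exactly one. This proves the rest of \eqref{EqGain}.
\end{proof}

\subsection{A trace criterion}

We combine Proposition~\ref{PropClusters} with the trace argument of \cite{Enf,Sz76}. The result is stated so that each application reduces to two estimates on homogeneous sets.

\begin{proposition}\label{PropCriterion}
Let $Y$ be a Banach space and let $J\colon\F\to Y$ and $\Lambda\colon\F\to Y^*$ be linear maps such that
\begin{equation}\label{EqPairing}
\langle Jf_1,\Lambda f_2\rangle=\E(f_1f_2)\qquad(f_1,f_2\in\F).
\end{equation}
Let $U$ and $V$ be positive functions on the homogeneous sets such that
\begin{equation}\label{EqUV}
\|Jf\|\lesssim U(E)\qquad\text{and}\qquad\|\Lambda f\|\lesssim\PP(E)/V(E)
\end{equation}
whenever $E$ is homogeneous, $f\in\F$ and $|f|\le\chi_E$. Suppose that, for some $s_0,s_1\in[1,\infty)$ and $\theta>0$,
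\begin{enumerate}[label={\textup{(\alph*)}}]
\item $U(Q)\lesssim V(Q)$ for $Q\in\D_\nu$, $\nu\in\N$, and $\max_{Q\in\D_\nu}\PP(Q)/V(Q)\to0$;
\item $U(\widetilde S)\lesssim g_\nu^{-\theta}V(S)$ for $S\in\mathcal C_\nu$, $\nu>\nu_0$.
\end{enumerate}
Then $Y$ fails the CAP.
\end{proposition}

\begin{proof}
For a bounded operator $T$ on $Y$, put
\[
\beta_\nu(T)=\sum_{Q\in\D_\nu}\langle TJ\chi_Q,\Lambda\chi_Q\rangle.
\]
By \eqref{EqPairing}, $\beta_\nu(I)=1$ for every $\nu$.

We first show that $\beta_\nu(T)\to0$ if $T$ is compact. Let $\varepsilon>0$, and let $\phi_1,\dots,\phi_m$ be an $\varepsilon$-net in the image of the unit ball of $Y^*$ under $T^*$. Then $\|Ty\|\le\varepsilon\|y\|+\sum_l|\phi_l(y)|$ for all $y\in Y$. We have $\sum_Q|\phi_l(J\chi_Q)|=\phi_l(Jf)$ for some $f\in\F$ with $|f|=1$. Since $B$ is homogeneous, \eqref{EqUV} and (a) give
\[
|\beta_\nu(T)|\lesssim\varepsilon+U(B)\sum_l\|\phi_l\|\cdot\max_{Q\in\D_\nu}\frac{\PP(Q)}{V(Q)}.
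\]
The second term tends to $0$ and $\varepsilon$ is arbitrary, so the claim follows.

Next, we compare consecutive traces. For $\nu>\nu_0$, $S\in\mathcal C_\nu$ and signs $\sigma=(\sigma_Q)_{Q\in\D_\nu}$, put
\[
f_{S,\sigma}=\sum_{Q\subseteq S}\sigma_Q\chi_Q,\qquad\widetilde f_{S,\sigma}=\sum_{Q\subseteq S}\sigma_Q\chi_{\widetilde Q}.
\]
Splitting each member of $\D_{\nu-1}$ into its two halves and then averaging over all signs, we obtain
\begin{equation}\label{EqDifference}
\beta_{\nu-1}(T)-\beta_\nu(T)=\sum_{Q\in\D_\nu}\langle TJ\chi_{\widetilde Q},\Lambda\chi_Q\rangle=\sum_{S\in\mathcal C_\nu}\operatorname*{Ave}_\sigma\,\langle TJ\widetilde f_{S,\sigma},\Lambda f_{S,\sigma}\rangle.
\end{equation}
Let $\mathcal K$ consist of $0$, the vectors $J\chi_Q$ with $Q\in\D_{\nu_0}$, and the vectors
\[
g_\nu^{\theta/2}\,V(S)^{-1}J\widetilde f_{S,\sigma}\qquad(\nu>\nu_0,\ S\in\mathcal C_\nu,\ \sigma\text{ arbitrary}).
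\]
For each $\nu$ there are finitely many of the latter, and by (b) their norms are $\lesssim g_\nu^{-\theta/2}$. Hence $\mathcal K$ is compact. By \eqref{EqDifference}, \eqref{EqUV} and $\sum_S\PP(S)=1$,
\[
|\beta_{\nu-1}(T)-\beta_\nu(T)|\lesssim g_\nu^{-\theta/2}\sup_{y\in\mathcal K}\|Ty\|.
\]
Summing over $\nu$, we find a constant $C$ such that $|\beta_\nu(T)|\le C\sup_{y\in\mathcal K}\|Ty\|$ for all $\nu\ge\nu_0$ and all bounded $T$. If $T$ is compact, it follows that
\[
1=\lim_{\nu\to\infty}|\beta_\nu(I-T)|\le C\sup_{y\in\mathcal K}\|y-Ty\|.\qedhere
\]
\end{proof}

\section{Regular operators on r.i.~Banach function spaces}\label{SecRI}

We shall represent $f\in\F$ by the operators $\phi\mapsto\E_0^N(f\,\E_1^N\phi)$, placed on many disjoint copies of the sets $B_N$. The first estimate in \eqref{EqUV} then comes from interpolation. For the second one we spread the sequences of Lemma~\ref{LemGrid} over the copies and average over all their rearrangements. This averaging is the reason why no condition on the upper indices of $X$ and $X'$ is needed beyond the one already assumed.

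\begin{proposition}\label{PropRI}
Let $X$ be an infinite-dimensional r.i.~Banach function space over a resonant measure space, and put $\alpha=\max\{\la_X,\la_{X'}\}$. Then there are linear maps $J\colon\F\to\Lr(X)$ and $\Lambda\colon\F\to\Lr(X)^*$ that satisfy \eqref{EqPairing} and \eqref{EqUV} with
\[
U=\max\{\rho_0,\rho_1\},\qquad V=\max\{\rho_0,\rho_1\}^{1-\alpha}\min\{\rho_0,\rho_1\}^{\alpha}.
\]
\end{proposition}

\begin{proof}
For $N\ge7$, let $M_N$ and $\tau_N$ be given by Lemma~\ref{LemGrid} for $K_N=|B_N|$ and $\eta=2^{-N}$. We can choose pairwise disjoint sets
\[
\Omega_{N,k,b}\subseteq\RR\qquad(N\ge7,\ 1\le k\le M_N,\ b\in B_N)
\]
with $\mu(\Omega_{N,k,b})=\tau_N$. For $A\subseteq B_N$ we write $A_{N,k}=\bigcup_{b\in A}\Omega_{N,k,b}$.

We begin with $J$. For $\phi\in L^1+L^\infty$, let $\phi_{N,k}(b)$ be the mean of $\phi$ over $\Omega_{N,k,b}$, so that $\phi_{N,k}$ is a function on $B_N$. For $f\in\F$, define
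\[
(Jf)\phi=\sum_{N,k,b}\bigl[\E_0^N(f\,\E_1^N\phi_{N,k})\bigr](b)\,\chi_{\Omega_{N,k,b}}.
\]
If $E$ is homogeneous and $|f|\le\chi_E$, then the positive operator $J\chi_E$ dominates $Jf$. Since $\A_i^N\subseteq\A_i$, we have $\E_i^N\chi_E\le\rho_i(E)$ for every $N$. Thus $J\chi_E$ has norm at most $\rho_0(E)$ on $L^\infty$ and at most $\rho_1(E)$ on $L^1$. By Theorem~\ref{ThmClassical}, $\|Jf\|_r\le U(E)$.

We turn to $\Lambda$. Let $f\in\F$ and $T\in\Lr(X)$. For $N$ so large that $f$ is a function on $B_N$, put
\[
\lambda_N(f,T)=\frac1{M_NK_N\tau_N}\sum_{k=1}^{M_N}\sum_{b\in B_N}f(b)\int_{R(b)_{N,k}}T\chi_{C(b)_{N,k}}\,d\mu.
\]
If $T=Jf_1$, the integral equals $K_N\tau_N\,\E(f_1\chi_{R(b)}\chi_{C(b)})$. By Lemma~\ref{LemElementary}(i), it follows that $\lambda_N(f,Jf_1)=\E(f_1f)$. We shall prove that, for homogeneous $E$ and $|f|\le\chi_E$,
\begin{equation}\label{EqLambdaN}
|\lambda_N(f,T)|\le4\|T\|_r\,\PP(E)/V(E)\qquad\text{for all large }N.
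\end{equation}
The case $E=B$ then shows that $\langle T,\Lambda f\rangle=\lim_{\U}\lambda_N(f,T)$ is well defined, and $\Lambda$ has the required properties.

By Lemma~\ref{LemElementary}(ii), we may take $N$ so large that $f$ and $\chi_E$ are functions on $B_N$, that $R=E^{(0)}$ is a union of rows, and that $C=E^{(1)}$ is a union of columns. We omit the index $N$. Let $P$ be a positive operator dominating $T$, and put $p_k=\int_{R_k}P\chi_{C_k}\,d\mu$. The pairs $(R(b),C(b))$, $b\in E$, are distinct, and $R(b)\subseteq R$, $C(b)\subseteq C$. Hence
\begin{equation}\label{EqPk}
|\lambda(f,T)|\le\frac1{K\tau}\cdot\frac1M\sum_{k=1}^Mp_k.
\end{equation}

Assume first that $d=\rho_0(E)/\rho_1(E)\ge1$. By \eqref{EqSupport}, the set $R$ has $r=K\PP(E)/\rho_0(E)$ points and $C$ has $dr\le K$ points. Both $r$ and $d$ are powers of two. Let $a$ be given by Lemma~\ref{LemGrid} for $Z=X$, and let $a'$ be as in \eqref{EqNorming} with $t=r\tau$. For every permutation $\pi$ of $\{1,\dots,M\}$, the positivity of $P$ and H\"older's inequality give
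\begin{align*}
\sum_ka_{\pi(k)}a'_{\pi(k)}p_k&\le\int_\RR\Bigl(\sum_ka'_{\pi(k)}\chi_{R_k}\Bigr)P\Bigl(\sum_ka_{\pi(k)}\chi_{C_k}\Bigr)d\mu\\
&\le\|P\|\,\|a\|_{X,dr\tau}\le4d^\alpha r\tau\|P\|\sum_ka_ka_k'.
\end{align*}
The average of the left-hand side over all $\pi$ is $M^{-1}\sum_kp_k\cdot\sum_ka_ka_k'$, and $\sum_ka_ka_k'>0$. Thus $M^{-1}\sum_kp_k\le4d^\alpha r\tau\|P\|$, and \eqref{EqPk} yields
\[
|\lambda(f,T)|\le4\|P\|\,d^\alpha\,\frac{\PP(E)}{\rho_0(E)}=4\|P\|\,\frac{\PP(E)}{V(E)}.
\]

If $\rho_1(E)>\rho_0(E)$, we put $d=\rho_1(E)/\rho_0(E)$, so that $C$ has $r=K\PP(E)/\rho_1(E)$ points and $R$ has $dr$ points. We now choose $a$ for $Z=X'$ and place it on the sets $R_k$. The sequence $a'$, normalised in $X''=X$, is placed on the sets $C_k$. The same computation gives the same bound. Taking the infimum over $P$ proves \eqref{EqLambdaN}.
\end{proof}

The theorem announced in the introduction now follows quickly.

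\begin{proof}[Proof of Theorem~\ref{ThmRI}]
We apply Proposition~\ref{PropCriterion} to the maps of Proposition~\ref{PropRI}, with $s_0=s_1=1$ and $\theta=1-\alpha>0$. Let $Q\in\D_\nu$ and $\rho=\min\{\rho_0(Q),\rho_1(Q)\}$. By \eqref{EqBalance}, $U(Q)\le2\rho\le2V(Q)$, which together with \eqref{EqSmall} gives (a). For $S\in\mathcal C_\nu$, \eqref{EqGain} gives $U(\widetilde S)\le2\rho$ and $V(S)\ge g_\nu^{1-\alpha}\rho$, which is (b).
\end{proof}

\begin{example}
Over $\mathbb R$, let $X=L^1\cap L^\infty$, so that $X'=L^1+L^\infty$. Characteristic functions of small sets show that $\kappa_X(d)=1$, and those of large sets show that $\kappa_{X'}(d)=1$. Hence $\la_X=\la_{X'}=0$, and both $\Lr(L^1\cap L^\infty)$ and $\Lr(L^1+L^\infty)$ fail the CAP.
\end{example}

\section{Regular operators between Lebesgue spaces}\label{SecLebesgue}

When the domain and the range differ, the cases $q\le p$ and $p<q$ require different realisations of the space $\F$.

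\subsection{The case \texorpdfstring{$q\le p$}{q <= p}}

Here we can work directly with the $\sigma$-algebras $\A_0$ and $\A_1$.

\begin{theorem}\label{ThmDown}
If $1<q\le p<\infty$, then $\Lr(L^p[0,1],L^q[0,1])$ fails the CAP.
\end{theorem}

\begin{proof}
Both $\A_i$ are countably generated and non-atomic, so the lattice in question is isometric to $Y=\Lr(L^p(\A_1),L^q(\A_0))$. For $f\in\F$ and $T\in Y$, put
\[
(Jf)\phi=\E_0(f\phi),\qquad\langle T,\Lambda f\rangle=\lim_{\U}\sum_{b\in B_N}f(b)\,\E\bigl(\chi_{R(b)}T\chi_{C(b)}\bigr).
\]
Then \eqref{EqPairing} follows from Lemma~\ref{LemElementary}(i). We claim that \eqref{EqUV} holds with
\[
U(E)=V(E)=\rho_0(E)^{1/q'}\rho_1(E)^{1/p}\,\PP(E)^{1/q-1/p}.
\]
Let $|f|\le\chi_E$. For non-negative $\phi\in L^p(\A_1)$ and $\psi\in L^{q'}(\A_0)$, H\"older's inequality gives
\[
\E(\chi_E\phi\psi)\le\|\chi_E\phi\|_p\,\|\chi_E\psi\|_{q'}\,\PP(E)^{1/q-1/p}\le U(E)\|\phi\|_p\|\psi\|_{q'},
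\]
so $\|Jf\|_r\le U(E)$. If $P$ dominates $T$ and $N$ is large, then, as in \eqref{EqPk}, the modulus of the sum defining $\langle T,\Lambda f\rangle$ is at most
\[
\E\bigl(\chi_{E^{(0)}}P\chi_{E^{(1)}}\bigr)\le\|P\|\Bigl(\frac{\PP(E)}{\rho_0(E)}\Bigr)^{1/q'}\Bigl(\frac{\PP(E)}{\rho_1(E)}\Bigr)^{1/p}=\|P\|\,\frac{\PP(E)}{V(E)}.
\]
This proves the claim and shows that $\Lambda$ is well defined.

Take $s_0=s_1=1$. The last identity and \eqref{EqSmall} give condition (a) of Proposition~\ref{PropCriterion}. By \eqref{EqGain}, the ratio $U(\widetilde S)/V(S)$ equals $g_\nu^{-1/q'}$ or $g_\nu^{-1/p}$, so (b) holds with $\theta=\min\{1/q',1/p\}$.
\end{proof}

\subsection{The Schur algebra and the case \texorpdfstring{$p<q$}{p < q}}

In this range we pass through lattices of matrices whose norm is explicit.

\begin{definition}
For $s_0,s_1\in[1,\infty)$, let $\Sch(s_0,s_1)$ be the Banach lattice of infinite matrices $A=(a_{uv})$ for which the norm
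\[
\|A\|_{\Sch}=\max\Bigl\{\sup_u\Bigl(\sum_v|a_{uv}|^{s_0}\Bigr)^{1/s_0},\ \sup_v\Bigl(\sum_u|a_{uv}|^{s_1}\Bigr)^{1/s_1}\Bigr\}
\]
is finite. The lattice $\Sch(1,1)$, given by \eqref{EqSchur}, is the \emph{Schur algebra}.
\end{definition}

We identify the positions of a matrix with the edges of a bipartite graph. By Lemma~\ref{LemElementary}(i), $B_N$ is the edge set of a regular bipartite graph whose vertices are the rows and the columns. Let $D=D(N)$ be its degree. Replace each column by $\lceil D^{s_0-1}\rceil$ copies, each row by $\lceil D^{s_1-1}\rceil$ copies, and each edge by all the edges between the copies of its endpoints. Let $G_N$ be any finite covering graph of the result with a constant number of sheets. The degrees $D_0$ of the row vertices and $D_1$ of the column vertices of $G_N$ satisfy
\begin{equation}\label{EqDegrees}
D^{s_i}\le D_i\le2D^{s_i}\qquad(i=0,1).
\end{equation}
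Each edge $\xi$ of $G_N$ lies over a point $b(\xi)\in B_N$. These points are equidistributed in $B_N$. For the edges at a given vertex, they are equidistributed in the row or column over which that vertex lies.

The covering can be chosen to have arbitrarily large girth. Indeed, by residual finiteness, the free group generated by the edges of the graph to be covered has a finite quotient $\Gamma$ in which no non-trivial reduced word of length at most $L$ becomes trivial. For every edge $\xi$ from a row $u$ to a column $v$ and every $\gamma\in\Gamma$, join $(u,\gamma)$ to $(v,\gamma\xi)$. This covering has no cycle of length at most $L$.

We enumerate the row vertices and the column vertices of the disjoint union of the graphs $G_N$, $N\ge7$, by $\N$. Let $Y_G$ be the space of matrices in $\Sch(s_0,s_1)$ that are supported by the edges of this union. It is complemented in $\Sch(s_0,s_1)$ by restriction of the entries.

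\begin{theorem}\label{ThmSchur}
For all $s_0,s_1\in[1,\infty)$ and every choice of the coverings, the space $Y_G$ fails the CAP. Consequently, so does $\Sch(s_0,s_1)$, and in particular the Schur algebra.
\end{theorem}

\begin{proof}
For $f\in\F$, let $f_N(b)$ be the mean of $f$ over $b\in B_N$. Let $Jf$ be the matrix with the entry $f_N(b(\xi))/D(N)$ at each edge $\xi$ of $G_N$. For $A=(a_\xi)\in Y_G$, put
\[
\langle A,\Lambda f\rangle=\lim_{\U}D(N)\operatorname*{Ave}_{\xi\in G_N}f_N(b(\xi))\,a_\xi,
\]
where the average runs over the edges. Since $f_N=f$ for large $N$, \eqref{EqPairing} holds. We verify \eqref{EqUV} with
\[
U=V=\max\{\rho_0^{1/s_0},\rho_1^{1/s_1}\}.
\]

Let $|f|\le\chi_E$. For every $N$, the mean of $|f_N|^{s_0}$ over a row of $B_N$ is at most $\rho_0(E)$. By \eqref{EqDegrees}, each row of $Jf$ thus has $\ell^{s_0}$-norm at most $2\rho_0(E)^{1/s_0}$. The columns are treated in the same way, and so $\|Jf\|_\Sch\le2U(E)$.

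Now let $N$ be large. At a row vertex of $G_N$, H\"older's inequality bounds the average of $\chi_E(b(\xi))|a_\xi|$ over the incident edges by
\[
\rho_0(E)^{1-1/s_0}D_0^{-1/s_0}\|A\|_\Sch\le\rho_0(E)^{1-1/s_0}D^{-1}\|A\|_\Sch.
\]
This average vanishes unless the vertex lies over $E^{(0)}$, and by \eqref{EqSupport} the proportion of such vertices is $\PP(E)/\rho_0(E)$. Hence $\Lambda f$ is well defined and $\|\Lambda f\|\le\PP(E)\rho_0(E)^{-1/s_0}$. The column vertices give $\|\Lambda f\|\le\PP(E)\rho_1(E)^{-1/s_1}$ in the same way. Therefore $\|\Lambda f\|\le\PP(E)/V(E)$.

We apply Proposition~\ref{PropCriterion} with the given $s_0$ and $s_1$. Since $V\ge\rho_0$, condition (a) follows from \eqref{EqSmall}. With $i$ as in Proposition~\ref{PropClusters}, \eqref{EqGain} and \eqref{EqBalance} give
\[
V(S)\ge g_\nu^{1/s_i}\rho_i(Q)^{1/s_i}\ge\tfrac12\,g_\nu^{1/s_i}\,U(\widetilde S).
\]
So (b) holds with $\theta=\min\{1/s_0,1/s_1\}$.
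\end{proof}

The link with regular operators is that, for $p<q$, the norm of a matrix supported by a graph of large girth can be read off from its rows and columns.

\begin{lemma}\label{LemGirth}
Let $1<p<q<\infty$ and $\Delta\in\N$. There is $L$ with the following property. If a matrix $A$ is supported by a finite bipartite graph with degrees at most $\Delta$ and girth greater than $L$, then
\[
\|A\|_{\Sch(p',q)}\le\|A\|_{\Lr(\ell^p,\ell^q)}\le3\|A\|_{\Sch(p',q)}.
\]
\end{lemma}

\begin{proof}
The first inequality holds for every matrix. For the second, we may assume that $A\ge0$ and $\|A\|_{\Sch(p',q)}=1$. Put $\delta=1/p-1/q=1/q'-1/p'>0$, choose $\varepsilon>0$ with $2\Delta\varepsilon^\delta\le1$, and let $L\ge2/\varepsilon$. We estimate $\sum a_{uv}\phi_v\psi_u$ for non-negative unit vectors $\phi\in\ell^p$ and $\psi\in\ell^{q'}$.

Call a column $v$ \emph{light} if $\phi_v^p\le\varepsilon$, and a row $u$ light if $\psi_u^{q'}\le\varepsilon$. All entries of $A$ are at most $1$. By H\"older's inequality, the edges at light columns contribute at most
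\[
\varepsilon^\delta\sum_{\text{edges }(u,v)}\phi_v^{p/q}\psi_u\le\varepsilon^\delta\Delta.
\]
The same bound holds for the edges at light rows, because $\psi_u\le\varepsilon^\delta\psi_u^{q'/p'}$ there.

Fewer than $2/\varepsilon$ vertices are not light, so they span a forest. Choose a root in each of its trees and assign each edge to the endpoint farther from the root. Let $W_u$ be the set of columns whose assigned edge leads to the row $u$. The sets $W_u$ are disjoint and $p'>q'$, so the edges assigned to columns contribute at most
\[
\sum_u\psi_u\|\phi\chi_{W_u}\|_p\le\|\psi\|_{p'}\|\phi\|_p\le1.
\]
Symmetrically, the edges assigned to rows contribute at most $\|\phi\|_q\|\psi\|_{q'}\le1$. The total is at most $2+2\Delta\varepsilon^\delta\le3$.
\end{proof}

\begin{theorem}\label{ThmUp}
If $1<p<q<\infty$, then $\Lr(\ell^p,\ell^q)$ fails the CAP.
\end{theorem}

\begin{proof}
Take $s_0=p'$ and $s_1=q$. The degrees of $G_N$ do not depend on the covering, so we may choose each $G_N$ with girth large enough for Lemma~\ref{LemGirth}. Since $p\le q$, the norm of a block diagonal operator from $\ell^p$ to $\ell^q$ is the supremum of the norms of its blocks. Hence $Y_G$ coincides, with an equivalent norm, with the space of matrices in $\Lr(\ell^p,\ell^q)$ supported by the graphs $G_N$. This space is complemented by restriction of the entries, and Theorem~\ref{ThmSchur} applies.
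\end{proof}

\subsection{The classification}

It remains to collect these results and to treat the remaining exponents, for which known facts suffice.

\begin{proof}[Proof of Theorem~\ref{ThmLebesgue}]
For $1<p\le q<\infty$, the lattice $\Lr(\ell^p,\ell^q)$ fails the CAP by Theorem~\ref{ThmRI} if $p=q$, and by Theorem~\ref{ThmUp} if $p<q$. The identity of $\ell^s$ factors through $L^s[0,1]$ by positive operators, so $\Lr(\ell^p,\ell^q)$ is isomorphic to a complemented subspace of $\Lr(L^p[0,1],L^q[0,1])$. Together with Theorem~\ref{ThmDown}, this proves all the negative assertions.

Let $1<q<p<\infty$ and $A\in\Lr(\ell^p,\ell^q)$. By Pitt's theorem $|A|$ is compact, so its finite upper left corners converge to it in operator norm. The corners of $A$ therefore converge to $A$ in the regular norm. Truncation to a corner is a contraction of finite rank on $\Lr(\ell^p,\ell^q)$, and so this lattice has the AP.

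Finally, let $p$ or $q$ belong to $\{1,\infty\}$, and let $E$ and $F$ be the domain and the range in either (i) or (ii). The space $F$ is the range of a positive projection on $F^{**}$, so $\Lr(E,F)$ is complemented in $\Lr(E,F^{**})$. The latter is the dual of the Fremlin tensor product $E\widehat\otimes_{|\pi|}F^*$, see \cite{Fre}. Each of the two factors is a $C(K)$-space or an $L^s$-space with finite $s$, and at least one of them is a $C(K)$-space or an $L^1$-space. The standard identifications
\begin{gather*}
L^1\widehat\otimes_{|\pi|}G=L^1(G),\qquad L^s\widehat\otimes_{|\pi|}C(K)=L^s(C(K)),\\
C(K)\widehat\otimes_{|\pi|}C(K')=C(K\times K')
\end{gather*}
thus cover all cases. By Theorem~\ref{ThmUAP}, $\Lr(E,F^{**})$ has the UAP, and hence $\Lr(E,F)$ has the AP.
\end{proof}

\begin{remark}
The Schur algebra is the intersection of two lattices of matrices, each isometric to $\ell^\infty(\ell^1)=\ell^1(c_0)^*$, a space with the UAP. By a theorem of Pisier \cite{Pis}, the lattices $\Lr(\ell^p)$, $1<p<\infty$, arise from the same pair by complex interpolation. Both operations therefore destroy the AP in this classical situation. We also note that $\ell^2\widehat\otimes_{|\pi|}\ell^2$, in which the matrix units form an unconditional basis, fails the UAP, because its dual is $\Lr(\ell^2)$.
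\end{remark}

We end by showing that both inequalities in Theorem~\ref{ThmRI} are needed.

\begin{example}\label{ExEndpoints}
For $X=L^1[0,1]$ or $X=\ell^1$ we have $\la_X=1$ and $\la_{X'}=0$. For $X=L^\infty[0,1]$ or $X=\ell^\infty$ we have $\la_X=0$ and $\la_{X'}=1$. In each case exactly one hypothesis of Theorem~\ref{ThmRI} is violated, and $\Lr(X)$ has the AP by Theorem~\ref{ThmLebesgue}. We do not claim that $\Lr(X)$ has the AP for every space excluded by the theorem. In particular, our argument does not decide the cases $X=L\log L$ and $X=\exp L$.
\end{example}

\end{document}
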